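\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}

\def \NN{\mathbb{N}}
\def \RR{\mathbb{R}}
\def \EE{\mathbb{E}}
\def \Rd{{\RR^d}}

\title[A short proof of the criterion for sharp Gaussian estimates]{A short proof of the criterion for sharp global Gaussian estimates of Schr{\"o}dinger heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bogdan, Dziuba{\'n}ski and Szczypkowski showed that the supremum of the Brownian bridge potentials of a function is comparable with the supremum of its integrals against an explicit anisotropic kernel. We give a self-contained one-page proof, with explicit constants in every dimension $d\ge 3$.
\end{abstract}

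\maketitle

\section{Introduction and main results}\label{sec:i}

Fix $d\ge 3$ and write the heat kernel of $\Delta$ on $\Rd$ as
\[
g(t,x,y)=g(t,y-x)=(4\pi t)^{-d/2}e^{-|y-x|^2/(4t)},\qquad t>0,\ x,y\in\Rd.
\]
Let $V\colon\Rd\to\RR$ be a Borel function. The heat kernel $G$ of $\Delta+V$ is said to have {\it sharp global Gaussian bounds} if, for some $0<c_1\le c_2<\infty$,
\begin{equation}\label{eq:sharp}
c_1\le \frac{G(t,x,y)}{g(t,x,y)}\le c_2,\qquad t>0,\ x,y\in\Rd.
\end{equation}
By the work of Zhang \cite{Z} and of Bogdan, Hansen and Jakubowski \cite{BHJ}, this property is governed by the bridge potential
\[
S(V,t,x,y)=\int_0^t\int_\Rd \frac{g(s,x,z)g(t-s,z,y)}{g(t,x,y)}\,|V(z)|\,dz\,ds.
\]
Its supremum over $t>0$ and $x,y\in\Rd$ is denoted by $\|S(V)\|_\infty$. To estimate this supremum, Bogdan, Dziuba{\'n}ski and Szczypkowski \cite{BDS1} introduced the kernel
\[
K(x,w)=\frac{e^{-(|x||w|-x\cdot w)/2}}{|x|^{d-2}}\,(1+|x||w|)^{(d-3)/2},\qquad x,w\in\Rd,\ x\ne0,
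\]
and the quantities
\[
K(V,x,w)=\int_\Rd K(z-x,w)|V(z)|\,dz,\qquad \|V\|_K=\sup_{x,w\in\Rd}K(V,x,w).
\]
The purpose of this note is to give a simpler proof of their main result, \cite[Theorem~1.2]{BDS1}. We state it with the positive and finite constants
\[
a_d=\frac{2}{(4\pi)^{d/2}}\int_1^\infty e^{-u^2}du,\qquad
b_d=\frac{2}{(4\pi)^{d/2}}\int_\RR (1+u^2)^{(d-3)/2}e^{-u^2/4}du.
\]

\begin{thm}\label{thm:main}
Let $M_1=a_d$ and $M_2=2^{1+d/2}\,b_d$. For every Borel function $V$,
\begin{equation}\label{eq:main}
M_1\|V\|_K\le \|S(V)\|_\infty\le M_2\|V\|_K.
\end{equation}
\end{thm}

No integrability of $V$ is assumed, and the terms in \eqref{eq:main} may be infinite. As in \cite{BDS1}, the theorem gives the following criterion, where $V^\pm=\max(\pm V,0)$.

\begin{cor}\label{cor:main}
If $\|V^-\|_K<\infty$ and $\|V^+\|_K<1/M_2$, then \eqref{eq:sharp} holds. For $V\le0$, the condition $\|V\|_K<\infty$ is also necessary for \eqref{eq:sharp}.
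\end{cor}

Let us compare the argument with earlier work. We know of two proofs of \eqref{eq:main}: the original one in \cite{BDS1} and a shorter one by the same authors in \cite{BDS2}. (For the local in time problem see Jakubowski and Szczypkowski \cite{JS}.) Both pass through the Green function of Brownian motion with drift $w$, which we normalize as
\[
J(x,w)=\int_0^\infty g(s,x-sw)\,ds,
\]
and so do we. The use of constant drifts in the study of \eqref{eq:sharp} goes back to Liskevich and Semenov \cite{LS} and Milman and Semenov \cite{MS}.

To get from $S$ to $J$, both proofs quote upper and lower estimates of $S$ by an auxiliary functional $N$ from \cite[Lemmas~3.1 and~3.2]{Z}, and then compare $N$ with $J$ in two more lemmas. Here this step is read off from a single identity, \eqref{eq:bridge} below, which is a way of writing the classical density of the Brownian bridge. For the upper bound we cut the time interval at its midpoint, an idea taken from \cite{Z}. For the lower bound we need no estimate at finite time. Fatou's lemma is enough, because of the familiar fact that long bridges approach Brownian motion with drift.

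To get from $J$ to $K$, the proof in \cite{BDS1} relies on a theorem on inverse-Gaussian type integrals, obtained from a chain of substitutions and two further lemmas. The proof in \cite{BDS2} expresses $J$ by a modified Bessel function and estimates the latter, for small and for large arguments, using tabulated formulas. We complete the square as in \cite{BDS1}, but in a variable in which the peak of the integrand has width of order one for all $x$ and $w$. The integrand can then be bounded on both sides by translates of fixed functions, with no special functions and no distinction between small and large $|x||w|$.

Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:proofs}. The theorem needs only the following auxiliary estimate, which we verify in Section~\ref{sec:app}.

\begin{lem}\label{lem:J}
For all $x,w\in\Rd$ with $x\neq0$,
\[
a_d\,K(x,w)\le J(x,w)\le b_d\,K(x,w).
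\]
\end{lem}

\section{Proofs of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<s<t$ and write $y=x+tw$ and $\xi=z-x-sw$. Then $z-x=sw+\xi$ and $y-z=(t-s)w-\xi$, so
\[
\frac{|z-x|^2}{s}+\frac{|y-z|^2}{t-s}-\frac{|y-x|^2}{t}=\frac{|\xi|^2}{s}+\frac{|\xi|^2}{t-s}.
\]
Therefore
\begin{equation}\label{eq:bridge}
\frac{g(s,x,z)g(t-s,z,y)}{g(t,x,y)}
=g(s,z-x-sw)\left[\Big(\frac{t}{t-s}\Big)^{d/2}e^{-\frac{|\xi|^2}{4(t-s)}}\right].
\end{equation}

For the lower bound, fix $x$ and $w$ and let $t\to\infty$. For every $s>0$ and $z\in\Rd$ the bracket in \eqref{eq:bridge} tends to $1$. By Fatou's lemma, Tonelli's theorem and Lemma~\ref{lem:J},
\begin{align*}
\|S(V)\|_\infty&\ge\liminf_{t\to\infty}S(V,t,x,x+tw)\\
&\ge\int_\Rd J(z-x,w)|V(z)|\,dz\ge a_d\,K(V,x,w).
\end{align*}
Taking the supremum over $x$ and $w$ gives the first inequality in \eqref{eq:main}.

For the upper bound, fix $t,x,y$ and put $w=(y-x)/t$. If $s\le t/2$, then the bracket in \eqref{eq:bridge} is at most $2^{d/2}$. By Lemma~\ref{lem:J}, the times $s\le t/2$ thus contribute to $S(V,t,x,y)$ at most
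\[
2^{d/2}\int_\Rd J(z-x,w)|V(z)|\,dz\le 2^{d/2}\,b_d\,\|V\|_K.
\]
The left-hand side of \eqref{eq:bridge} is invariant under $(s,x,y)\mapsto(t-s,y,x)$, so the contribution of the times $s\ge t/2$ has the same bound. Adding the two gives the second inequality in \eqref{eq:main}.
\end{proof}

\begin{rem}
\rm
The quantity used in \cite{LS,MS} may be written as
\[
e_*(V,0)=\sup_{x,w\in\Rd}\int_\Rd J(z-x,w)|V(z)|\,dz.
\]
If we omit the applications of Lemma~\ref{lem:J}, the above proof gives
\[
e_*(V,0)\le\|S(V)\|_\infty\le 2^{1+d/2}\,e_*(V,0),
\]
and this holds for all $d\in\NN$. For $d=1,2$ we have $J(\cdot,0)\equiv\infty$, which recovers the known fact that $\|S(V)\|_\infty=\infty$ in these dimensions unless $V=0$ a.e.
\end{rem}

The passage from Theorem~\ref{thm:main} to Corollary~\ref{cor:main} is standard, cf. \cite{Z,BHJ,BDS2}, and is included only for completeness.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
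Let $(X_s)_{0\le s\le t}$ be the Brownian bridge from $x$ to $y$ associated with $g$, so that \eqref{eq:bridge} is the density of $X_s$. We put $A^\pm_s=\int_0^sV^\pm(X_u)\,du$. Then $\EE A_t^\pm=S(V^\pm,t,x,y)$, and $G$ is given by the Feynman--Kac formula
\[
G(t,x,y)=g(t,x,y)\,\EE\, e^{A^+_t-A^-_t}.
\]
Recall that, given $(X_u)_{u\ge s}$, the path on $[0,s]$ is a bridge from $x$ to $X_s$.

Under the assumptions of the first statement, Theorem~\ref{thm:main} gives $\|S(V^-)\|_\infty<\infty$ and $\eta:=\|S(V^+)\|_\infty<1$. Following Khas'minskii \cite{Kh}, we condition and integrate out $s_1,\dots,s_n$ in turn to get
\[
\frac{\EE (A_t^+)^n}{n!}=\int_{0<s_1<\dots<s_n<t}\EE\prod_{k=1}^nV^+(X_{s_k})\,ds_1\cdots ds_n\le\eta^n.
\]
Together with Jensen's inequality this yields
\[
e^{-\|S(V^-)\|_\infty}\le \EE\, e^{-A_t^-}\le \frac{G(t,x,y)}{g(t,x,y)}\le \EE\, e^{A_t^+}\le\frac1{1-\eta}.
\]
If $V\le0$ and \eqref{eq:sharp} holds, then $\EE[e^{-A^-_s}\mid X_s]\ge c_1$ for $0<s<t$, and so
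\[
c_1\,S(V,t,x,y)\le\EE\int_0^tV^-(X_s)\,e^{-A^-_s}\,ds\le1.
\]
Hence $\|V\|_K\le 1/(c_1M_1)$ by Theorem~\ref{thm:main}.
\end{proof}

\section{Appendix}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:J}]
Let $q=\sqrt{|x||w|}\ge0$. In the integral defining $J$ we substitute $s=|x|^2/r^2$, $r>0$. Then $s^{-d/2}|ds|=2|x|^{2-d}r^{d-3}dr$ and
\[
\frac{|x-sw|^2}{s}=r^2-2x\cdot w+\frac{q^4}{r^2}=(r-q)^2\Big(1+\frac qr\Big)^2+2\big(|x||w|-x\cdot w\big).
\]
Consequently,
\[
\frac{J(x,w)}{K(x,w)}=\frac{2}{(4\pi)^{d/2}}\int_0^\infty\Big(\frac{r^2}{1+q^2}\Big)^{(d-3)/2}e^{-(r-q)^2(1+q/r)^2/4}\,dr.
\]
Write $r=q+u$ and recall that $d\ge3$. For every $r>0$ we have $1+q/r\ge1$ and, by the Cauchy--Schwarz inequality, $r^2\le(1+q^2)(1+u^2)$. So the integrand is at most $(1+u^2)^{(d-3)/2}e^{-u^2/4}$, which gives $J\le b_dK$. For $u\ge1$ we have $1+q/r\le2$ and $r^2\ge1+q^2$. So the integrand is at least $e^{-u^2}$ there, which gives $J\ge a_dK$.
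\end{proof}

\begin{thebibliography}{9}

\bibitem{BDS1}
K.~Bogdan, J.~Dziuba{\'n}ski, and K.~Szczypkowski.
\newblock Characterization of sharp global Gaussian estimates for Schr{\"o}dinger heat kernels.
\newblock arXiv:1606.03745, 2016.

\bibitem{BDS2}
K.~Bogdan, J.~Dziuba{\'n}ski, and K.~Szczypkowski.
\newblock Sharp Gaussian estimates for heat kernels of Schr{\"o}dinger operators.
\newblock {\em Integral Equations Operator Theory}, 91, 2019. arXiv:1706.06172.

\bibitem{BHJ}
K.~Bogdan, W.~Hansen, and T.~Jakubowski.
\newblock Time-dependent Schr{\"o}dinger perturbations of transition densities.
\newblock {\em Studia Math.}, 189(3):235--254, 2008.

\bibitem{JS}
T.~Jakubowski and K.~Szczypkowski.
\newblock Sharp and plain estimates for Schr{\"o}dinger perturbation of Gaussian kernel.
\newblock arXiv:2012.06817, 2020.

\bibitem{Kh}
R.~Z. Khas'minskii.
\newblock On positive solutions of the equation $\mathfrak{A}u+Vu=0$.
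\newblock {\em Theory Probab. Appl.}, 4(3):309--318, 1959.

\bibitem{LS}
V.~Liskevich and Y.~Semenov.
\newblock Two-sided estimates of the heat kernel of the Schr{\"o}dinger operator.
\newblock {\em Bull. London Math. Soc.}, 30(6):596--602, 1998.

\bibitem{MS}
P.~D. Milman and Y.~A. Semenov.
\newblock Heat kernel bounds and desingularizing weights.
\newblock {\em J. Funct. Anal.}, 202(1):1--24, 2003.

\bibitem{Z}
Q.~S. Zhang.
\newblock A sharp comparison result concerning Schr{\"o}dinger heat kernels.
\newblock {\em Bull. London Math. Soc.}, 35(4):461--472, 2003.

\end{thebibliography}

\end{document}
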